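\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A Laman-type theorem for frameworks on a large three-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A triply periodic graph is described by a finite $\Z^3$-labelled gain graph. We find necessary and sufficient conditions on the gain graph for its generic realizations in $\R^3$ to be infinitesimally rigid on the variable torus, for every sufficiently large unit cell. We also count degrees of freedom on the fixed torus. A large cell made of $N$ primitive cells has between $\varphi N+3\sigma-3$ and $\varphi N+6\sigma-3$ of them, where the integer $\varphi$ and the lower order term $\sigma$ are given by explicit combinatorial formulas. The proofs combine inductive reductions of gain graphs with the recently established rank formula for finite frameworks in three dimensions.
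\end{abstract}

\section{Introduction}

Zeolites and other crystalline materials are commonly modelled as infinite periodic bar-joint frameworks, and one would like to read their flexibility from the pattern of bonds. In the plane this can be done. Ross \cite{Ross} characterized generic rigidity when the lattice is held fixed (the \emph{fixed torus}), and Malestein and Theran \cite{MT} did so when it may deform (the \emph{variable torus}). The materials themselves are three-dimensional, and Ross pointed out that progress there would have to wait for a characterization of finite rigid graphs in $\R^3$.

That characterization is now available \cite{CJT1,CJT2,Graver}. It does not apply directly to periodic frameworks, since a periodic realization is never generic. In this paper we derive a periodic theory from it in the case of a large unit cell. We fix a triply periodic graph and a sublattice $L\subseteq\Z^3$ with no short vectors, and place the vertices generically subject to periodicity under $L$. This models a network with the bonds of a crystal and slightly disordered atoms, placed in a large box with periodic boundary conditions.

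Our conditions refer only to the gain graph of the primitive cell, which has $n$ vertices, say. We take this graph apart by two inductive moves. One deletes an edge. The other removes a vertex after joining its neighbours to each other. A sequence of moves ending in the empty graph is an \emph{elimination}. It costs one for each deleted edge and three for each vertex that is not isolated when it is removed. If a removed vertex carries loops and no other edges, the gains of those loops generate a \emph{terminal group}.

Our main result, Theorem \ref{thm:laman}, is a three-dimensional periodic version of Laman's theorem. The generic framework is rigid on the variable torus for all sufficiently large cells if and only if every elimination costs at least $3n$, and every elimination of cost exactly $3n$ has $\Z^3$ as its one and only terminal group. No assumption is made on degrees, connectivity or gains.

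We also count motions on the fixed torus (Theorem \ref{thm:fixed}). The number of degrees of freedom per primitive cell tends to an integer, namely $3n$ minus the least cost of an elimination. The terminal groups of the cheapest eliminations determine the next term to within a factor of two.

The results have two limitations. They do not cover small unit cells. On the fixed torus there is also one borderline case, in which we prove that there are at most three degrees of freedom but not that there are none. Both are discussed in Section \ref{sec:further}.

\subsection{Results in context}

Our starting point is the following theorem about the plane.

\begin{thm}[Ross \cite{Ross}; see also \cite{MT}]
A $\Z^2$-labelled gain graph is generically minimally rigid on the fixed two-dimensional torus if and only if it is $(2,2)$-tight and each of its $(2,2)$-tight subgraphs with at least one edge has a cycle of non-zero net gain.
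\end{thm}

In higher dimensions, Whiteley \cite{Wh88} and Borcea and Streinu \cite{BS11} determined which graphs can be made rigid by a suitable \emph{choice} of gains, on the fixed and the variable torus respectively. For prescribed gains there are necessary conditions \cite{Ross2}, and characterizations for body-bar frameworks \cite{Tan}. We are not aware of an earlier characterization for general periodic bar-joint frameworks in $\R^3$ with prescribed gains. Ultrarigidity \cite{MTultra} also involves sublattices, but there the realization is held fixed as the lattice is refined. The relation between periodic frameworks and their finite fragments, which appears in Corollary \ref{cor:box}, was discussed by Whiteley \cite{Wh14}.

The one deep result that we use is the rank formula for finite graphs, Theorem \ref{thm:dress}. Two ideas come from the same line of work. Removing a vertex whose neighbours are pairwise linked is a key step for Clinch, Jackson and Tanigawa \cite{CJT2}. Sharing out the rank of a graph among its vertices goes back to Lov\'asz and Yemini \cite{LY}, and is developed for three dimensions in \cite{CJT2,JJV}. Our contribution is to carry out these reductions periodically, both on finite quotients and on the infinite graph, and to identify the terminal groups as the obstruction that counting per cell does not see.

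\subsection{Outline of paper}

Section \ref{sec:background} fixes notation. Section \ref{sec:elim} defines eliminations and shows that they produce motions. Section \ref{sec:clusters} uses the structure of finite rigid clusters to show that a move which loses no information is always available. The main theorems are proved in Section \ref{sec:main}, and Section \ref{sec:further} lists some open questions.

\section{Background}\label{sec:background}

\subsection{Graph theory conventions}

For a finite simple graph $H$, let $r(H)$ be the rank of its rigidity matrix at a generic realization in $\R^3$. A \emph{circuit} is a minimal edge set whose rows are dependent. Two vertices are \emph{linked} if adding an edge between them does not change the rank. In an infinite graph, two vertices are linked if they are linked in some finite subgraph, and circuits are always finite. The \emph{closure} $\cl(H)$ is the graph on the same vertices whose edges are the linked pairs. It satisfies $\cl(\cl(H))=\cl(H)$.

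A \emph{trivial motion} of $\R^3$ is a map $y\mapsto Ay+b$ with $A$ skew-symmetric. We use the following standard facts.
\begin{enumerate}[(F1)]
\item Adding a new vertex with $j\le3$ edges raises the rank by $j$. Hence every vertex of a circuit has degree at least four.
\item An infinitesimal motion of a generic framework agrees with a trivial motion on any pairwise linked set. That trivial motion is unique if the set has at least three vertices.
\item If two pairwise linked sets share three vertices, their union is pairwise linked.
\end{enumerate}

\subsection{Periodic orbit graphs}

A \emph{periodic orbit graph} $G=\langle G,m\rangle$ is a finite directed multigraph $(V,E)$, with loops allowed, together with gains $m:E\to\Z^3$. Its \emph{derived graph} has vertex set $V\times\Z^3$. An edge from $v$ to $w$ with gain $m$ joins $(v,t)$ to $(w,t+m)$ for every $t$. We assume that the derived graph is simple, so the edges of $G$ are just the $\Z^3$-orbits of its edges. We write $(v,t)+t'=(v,t+t')$, and call $\{v\}\times\Z^3$ the \emph{fibre} of $v$.

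Lengths in $\Z^3$ are measured in the maximum norm, and the \emph{diameter} of a set of vertices is that of its set of second coordinates. Throughout, $n=|V|\ge1$, and $M\geq1$ is an integer bounding the lengths of the gains of $G$.

Let $L$ be a subgroup of $\Z^3$ of finite index $N$. Its \emph{width} $\ell(L)$ is the least length of a non-zero element. We write $G_L$ for the quotient of the derived graph by $L$, and $G_0$ for the derived graph itself. If $\ell(L)>2M$, then $G_L$ is a simple graph with $nN$ vertices and $|E|N$ edges, on which $\Z^3$ acts by automorphisms.

\subsection{Rigidity on the fixed and variable torus}

An \emph{$L$-periodic realization} consists of a map $p:V\times\Z^3\to\R^3$ and a homomorphism $\pi:L\to\R^3$ such that $p(x+l)=p(x)+\pi(l)$ for all $l\in L$. It is determined by the positions of $nN$ representative vertices and by the nine entries of $\pi$. We call it \emph{generic} if all these numbers are algebraically independent.

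We also use the \emph{collapsed} realization, in which the representatives are generic and $\pi=0$. This is just a generic realization of the finite graph $G_L$. In both cases, $p$ is generic in the usual sense on every vertex set of diameter less than $\ell(L)$.

Let $F_1(G)$ be the space of pairs $(u,\eta)$, where $u:V\times\Z^3\to\R^3$ and $\eta:L\to\R^3$ is a homomorphism, such that
\begin{align*}
u(x+l)&=u(x)+\eta(l) &&\text{for all $x$ and all } l\in L,\\
(p(x)-p(y))\cdot(u(x)-u(y))&=0 &&\text{for all edges $xy$ of } G_0.
\end{align*}
Let $F_0(G)$ be the subspace on which $\eta=0$. These are the infinitesimal motions on the variable and the fixed torus respectively \cite{BS10,Ross2}.

For a generic realization, $F_1(G)$ contains the six-dimensional space of trivial motions, and those that lie in $F_0(G)$ are the translations. We say that $G$ is \emph{rigid on the variable torus for $L$} if $\dim F_1(G)=6$. The number of \emph{degrees of freedom on the fixed torus} is
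\[d(L)=\dim F_0(G)-3.\]
The three rotations lie outside $F_0(G)$, so rigidity on the variable torus implies $d(L)=0$.

The space $F_0(G)$ is the kernel of a matrix with $3nN$ columns whose entries are polynomials in the representative positions and $\pi$. Setting $\pi=0$ cannot raise the rank of this matrix or of any submatrix. At $\pi=0$ it is the usual rigidity matrix of $G_L$. So for a generic realization with $\ell(L)>2M$,
\begin{equation}\label{eq:collapse}
\dim F_0(G)\le 3nN-r(G_L).
\end{equation}

\section{Reducing periodic orbit graphs}\label{sec:elim}

\subsection{Eliminations}

Let $v$ be a vertex of a periodic orbit graph $H$. We use the following notation.
\begin{itemize}
\item $D$ consists of $0$ and the vectors $\pm\lambda$, where $\lambda$ is the gain of a loop at $v$.
\item $\Lambda$ is the subgroup of $\Z^3$ generated by $D$.
\item $C$ is the set of neighbours of $(v,0)$ in $H_0$ that lie outside the fibre of $v$.
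\item $P_v=(\{(v,0)\}\cup C)+D+D$.
\end{itemize}
If $v$ has no loops, then $C+D+D=C$ is just the neighbourhood of $(v,0)$. The reason for adding $D$ twice is the following observation. If $Y$ is a non-empty set of vertices and $0\ne\lambda\in D$, then
\begin{equation}\label{eq:overlap}
Y+D+D\ \text{ and }\ Y+D+D+\lambda\ \text{ share at least three vertices,}
\end{equation}
since both contain $y-\lambda$, $y$ and $y+\lambda$ for $y\in Y$.

There are two \emph{moves}.

\medskip\noindent\textbf{Edge deletion.} Delete one edge of $H$. The cost is $1$.

\medskip\noindent\textbf{Vertex removal.} Add the missing edges needed to make $C+D+D$, and hence each of its translates, a clique of the derived graph. Then delete $v$ with its edges. The cost is $0$ if $v$ has no edges and $3$ otherwise. If $C=\emptyset$ and $\Lambda\ne0$, the move is \emph{terminal}, and $\Lambda$ is its \emph{terminal group}.

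\medskip
An \emph{elimination} $\E$ of $G$ is a sequence of moves that turns $G$ into the empty graph. Edges added by one move may be deleted by a later one. There are only finitely many eliminations. Let $c(\E)$ be the total cost. If $\E$ deletes $j$ edges and removes $i$ isolated vertices, then
\begin{equation}\label{eq:cost}
3n-c(\E)=3i-j.
\end{equation}
An elimination of least cost is \emph{optimal}. We define
\[\rho(G)=\min_{\E}c(\E),\qquad \varphi=3n-\rho(G).\]
Removing all the vertices in turn costs at most $3n$, so $\varphi\ge0$. For $L$ of finite index we also define
\[s(\E,L)=\sum_{\Lambda}\,[\Z^3:\Lambda+L],\qquad \sigma(L)=\max_{\E\text{ optimal}}s(\E,L),\]
where the sum has one term for each terminal move of $\E$.

\begin{ex}\label{ex:banana}
Let $G$ consist of the double banana (two copies of $K_5$ sharing an edge, with that edge deleted) with zero gains, together with any six further edges. Then $|E|=24=3n$. Delete the six extra edges, remove one vertex of degree four from each banana, and delete the eleven edges that remain. This costs $23$, so $\varphi\geq1$.
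\end{ex}

A vertex removal multiplies the maximum length of a gain by at most six. Put
\[M^*=6^nM,\qquad \ell_0=6nM^*.\]
In any elimination of $G$, all gains have length at most $M^*$, and the set $P_v$ of each removed vertex has diameter at most $M^*$. We call $L$ \emph{wide} if it has finite index and $\ell(L)>\ell_0$.

A terminal group contains a non-zero vector of length at most $M^*$. This vector has order at least $\ell(L)/M^*$ modulo $L$, so $[\Z^3:\Lambda+L]\le NM^*/\ell(L)$. Hence, for wide $L$,
\begin{equation}\label{eq:small}
6\,s(\E,L)\le \frac{\ell_0}{\ell(L)}\,N<N.
\end{equation}

\subsection{Eliminations produce motions}

\begin{prop}\label{prop:motions}
Let $L$ be wide, and let $\E$ be an elimination of $G$. Write $c=c(\E)$ and $s=s(\E,L)$.
\begin{enumerate}[(i)]
\item For a generic realization, $\dim F_0(G)\ge(3n-c)N+3s$.
\item If $\E$ has no terminal move, then $\dim F_1(G)\ge(3n-c)N+9$ for a generic realization.
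\item $r(G_L)\le cN-6s$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a generic or collapsed realization $p$. It restricts to a realization of every graph in the elimination. We compare the motions of consecutive graphs $H$ and $H'$.

If an edge is deleted, $N$ equations are dropped. So $\dim F_k(H)\ge\dim F_k(H')-N$ for $k=0,1$. If an isolated vertex is removed, then $\dim F_k(H)=\dim F_k(H')+3N$.

Suppose that $v$ is removed and $C\ne\emptyset$. We claim that every $(u,\eta)\in F_1(H')$ extends to the fibre of $v$ as a member of $F_1(H)$. For each $t$, the set $C+D+D+t$ is a clique of $H'_0$ on which $p$ is generic. By (F2), $u$ agrees on it with a trivial motion $S_t$.

If $\Lambda=0$, put $u(v,t)=S_t(p(v,t))$ for one $t$ in each coset of $L$, and extend by the rule $u(x+l)=u(x)+\eta(l)$. All the edge equations at the fibre of $v$ then hold.

If $\Lambda\ne0$, each $S_t$ is unique, and $S_{t+\lambda}=S_t$ for $\lambda\in D$ by \eqref{eq:overlap}. Put $u(v,t)=S_t(p(v,t))$ for every $t$. Then $(v,t)$ and all its neighbours move according to $S_t$, so the edge equations hold. For $l\in L$, uniqueness gives
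\[S_{t+l}(y)=S_t(y-\pi(l))+\eta(l),\]
and therefore $u(v,t+l)=u(v,t)+\eta(l)$. This proves the claim, and so $\dim F_k(H)\ge\dim F_k(H')$ for $k=0,1$.

Finally, suppose that the move is terminal. The vertices over $v$ form $[\Z^3:\Lambda+L]$ connected components of $H_L$, each with at least three vertices. These components can be translated independently, so
\[\dim F_0(H)\ge \dim F_0(H')+3\,[\Z^3:\Lambda+L].\]
If $p$ is collapsed they can also be rotated independently, and the factor $3$ becomes $6$.

For the empty graph, $\dim F_0=0$ and $\dim F_1=9$, since $\eta$ is unconstrained. Summing over the moves and using \eqref{eq:cost} gives (i) and (ii). For the collapsed realization it gives $3nN-r(G_L)\ge(3n-c)N+6s$, which is (iii).
\end{proof}

\section{Rigid clusters}\label{sec:clusters}

A \emph{cluster} of a finite graph $H$ is the vertex set of a maximal clique of $\cl(H)$ with at least five vertices. For a pair $h$ of vertices, let $\deg(h)$ be the number of clusters containing $h$. The pair is a \emph{hinge} if $\deg(h)\ge2$.

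Clinch, Jackson and Tanigawa proved the next theorem for the generic $C^1_2$-cofactor matroid \cite{CJT2}. They also proved that this matroid is the unique maximal abstract $3$-rigidity matroid \cite{CJT1}. Graver's conjecture, that the generic rigidity matroid has the same maximality property, was proved in \cite{Graver}; see also \cite{Alg}, where the result is credited to Jackson and Tanigawa. The two matroids are therefore equal.

\begin{thm}[\cite{CJT1,CJT2,Graver}]\label{thm:dress}
Let $H$ be a finite graph and let $\X$ be its set of clusters.
\begin{enumerate}[(i)]
\item Every edge that lies in a circuit of $H$ lies in a cluster.
\item Two clusters share at most two vertices. The clusters can be ordered so that each has at most four vertices in the union of the earlier ones.
\item If $B$ is the set of edges of $\cl(H)$ that lie in no cluster, then
\[r(H)=|B|+\sum_{X\in\X}(3|X|-6)-\sum_{h\text{ a hinge}}(\deg(h)-1).\]
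\end{enumerate}
\end{thm}

By (ii), the last cluster has a vertex that lies in no other cluster. For an infinite graph this is not enough, since such a vertex could always lie near the boundary of the fragment we examine. We need a positive proportion of such vertices.

\begin{lem}\label{lem:weight}
In a finite graph, at most $30/31$ of the vertices lie in two or more clusters.
\end{lem}

\begin{proof}
Give each vertex $x$ the weight
\[w(x)=\sum_{X\ni x}\Big(3-\frac6{|X|}\Big)-\frac12\,q(x),\qquad\text{where}\quad q(x)=\sum_{\text{hinges }h\ni x}(\deg(h)-1).\]
By Theorem \ref{thm:dress}(iii), the weights sum to at most $r(H)\le3|V(H)|$.

Let $X_1,\dots,X_k$ be the clusters containing $x$, in the order given by Theorem \ref{thm:dress}(ii). Then
\[q(x)=\sum_{i=2}^k\big|\big(X_i\cap(X_1\cup\dots\cup X_{i-1})\big)\setminus\{x\}\big|.\]
The term with $i=2$ is at most $1$, the term with $i=3$ is at most $2$, and each later term is at most $3$. Also $3-6/|X|\ge9/5$ for every cluster.

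Thus $w(x)\ge0$ if $k\le1$. If $k=2$, then $w(x)\ge18/5-1/2=31/10$. If $k\ge3$, then $w(x)\ge 9k/5-(3k-6)/2>31/10$. So at most $3|V(H)|/(31/10)$ vertices have $k\ge2$.
\end{proof}

Now let $H$ be a graph occurring in an elimination of $G$, and let $L$ be either wide or zero. A move on $H$ is \emph{exact for $L$} if it is of one of the following kinds.
\begin{enumerate}[(E1)]
\item It removes an isolated vertex.
\item It deletes an edge whose copies lie in no circuit of $H_L$.
\item It removes a vertex $v$ such that $(v,0)$ has at least three neighbours and $P_v$ is pairwise linked in $H_L$.
\end{enumerate}
Here and below, vertex sets are identified with their images modulo $L$.

\begin{prop}\label{prop:exact}
If $H$ is not empty, then some move on $H$ is exact for $L$.
\end{prop}

\begin{proof}
Suppose that there is no move of type (E1) or (E2). The copies of an edge are equivalent under translation, so every edge of $H_L$ lies in a circuit. By Theorem \ref{thm:dress}(i), applied to that circuit, every edge lies in a $5$-clique of $\cl(H_L)$.

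Call a vertex $v$ of $H$ \emph{split} if $(v,0)$ lies in two $5$-cliques of $\cl(H_L)$ whose union is not a clique. We claim that some vertex is not split. Suppose that all are.

If $L$ is wide, then every vertex of the finite graph $H_L$ lies in two clusters. This contradicts Lemma \ref{lem:weight}.

If $L=0$, choose two such cliques for each of the finitely many vertices of $H$. Let $Q$ be the subgraph of $\cl(H_0)$ induced by the vertices $(v,t)$ with $t\in\{1,\dots,b\}^3$. This finite graph is equal to its own closure. For all but $O(b^2)$ of its vertices $(v,t)$, the translates by $t$ of both chosen cliques lie in $Q$, and then $(v,t)$ lies in two clusters of $Q$. For large $b$ this again contradicts Lemma \ref{lem:weight}.

So let $v$ be a vertex that is not split, and let $X$ be the union of all $5$-cliques of $\cl(H_L)$ through $(v,0)$. Then $X$ is a clique, and it contains $(v,0)$ and all its neighbours.

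Let $\lambda\in D$. The set $X+\lambda$ is the union of all $5$-cliques through $(v,\lambda)$. Since $X$ is a clique with at least five vertices and contains $(v,\lambda)$, we have $X\subseteq X+\lambda$. The same holds for $-\lambda$, so $X+\lambda=X$. It follows that $P_v\subseteq X$. By (F1), $(v,0)$ has at least four neighbours. Hence the removal of $v$ is of type (E3).
\end{proof}

\section{Eliminations determine rigidity}\label{sec:main}

\subsection{The rank of a finite quotient}

\begin{lem}\label{lem:step}
Let $L$ be wide, and let $H\to H'$ be a move of cost $c$ that is exact for $L$. Put $s=[\Z^3:\Lambda+L]$ if the move is terminal, and $s=0$ otherwise. Then
\[r(H_L)\ge r(H'_L)+cN-6s.\]
\end{lem}

\begin{proof}
For (E1) there is nothing to prove. For (E2), each of the $N$ deleted edges lies in no circuit, so the rank drops by $N$.

Consider (E3) with $C\ne\emptyset$. The set $C+D+D$ has at least three vertices, and they are distinct modulo $L$. Start from $H'_L$ and add the $N$ vertices $(v,t)$, joining each to three vertices of $C+D+D+t$. By (F1), the resulting graph has rank $r(H'_L)+3N$. Every translate of $P_v$ is pairwise linked in $H_L$, so this graph is a subgraph of $\cl(H_L)$. The inequality follows.

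Consider (E3) with $C=\emptyset$, so that the move is terminal. Then $H_L$ is the disjoint union of $H'_L$ and $s$ components lying over $v$. Each of these components is the union of the sets $P_v+t$, with $t$ running over a coset of $\Lambda$. By \eqref{eq:overlap} and (F3) it is pairwise linked, and so it is rigid. Together these components have rank $3N-6s$.
\end{proof}

\begin{thm}\label{thm:quotient}
If $L$ is wide, then $r(G_L)=\rho(G)N-6\sigma(L)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:exact}, there is an elimination all of whose moves are exact for $L$. Summing Lemma \ref{lem:step} over its moves and comparing with Proposition \ref{prop:motions}(iii), we obtain
\[r(G_L)=\min_{\E}\big(c(\E)N-6s(\E,L)\big).\]
By \eqref{eq:small}, an elimination of cost at least $\rho(G)+1$ gives a value greater than $\rho(G)N$. So the minimum is attained by an optimal elimination.
\end{proof}

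In particular, \eqref{eq:small} shows that
\begin{equation}\label{eq:limit}
r(G_L)/N\longrightarrow\rho(G)\quad\text{as }\ell(L)\to\infty.
\end{equation}
The same limit governs finite fragments. Let $G[b]$ be the subgraph of $G_0$ induced by $V\times\{1,\dots,b\}^3$.

\begin{cor}\label{cor:box}
For every $b\ge1$, we have $r(G[b])\le\rho(G)\,b^3\le r(G[b])+3|E|Mb^2$.
\end{cor}

\begin{proof}
Let $L=kb\,\Z^3$ with $k$ large. Then $G_L$ consists of $k^3$ vertex-disjoint copies of $G[b]$ and at most $3|E|Mb^2k^3$ further edges. Divide the resulting bounds on $r(G_L)$ by $k^3$ and apply \eqref{eq:limit}.
\end{proof}

\subsection{Degrees of freedom on the fixed torus}

\begin{thm}\label{thm:fixed}
If $L$ is wide and has index $N$, then
\[\varphi N+3\sigma(L)-3\ \le\ d(L)\ \le\ \varphi N+6\sigma(L)-3.\]
\end{thm}

\begin{proof}
The lower bound is Proposition \ref{prop:motions}(i), applied to an optimal elimination that attains $\sigma(L)$. The upper bound follows from \eqref{eq:collapse} and Theorem \ref{thm:quotient}.
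\end{proof}

Call an elimination \emph{separating} if it has at least two terminal moves, or if it has a terminal group other than $\Z^3$. A proper subgroup of $\Z^3$ lies in a subgroup of some prime index $q$. Taking $L=kq\,\Z^3$, we see that a separating elimination has $s(\E,L)\ge2$ for lattices $L$ of arbitrarily large width. A non-separating elimination has $s(\E,L)\le1$ for every $L$.

\begin{cor}\label{cor:fixed}
Let $L$ range over the wide lattices.
\begin{enumerate}[(i)]
\item If no optimal elimination has a terminal move, then $d(L)=\varphi N-3$.
\item If the least rank of a terminal group of an optimal elimination is $j\in\{1,2\}$, then $d(k\Z^3)=\varphi k^3+\Theta(k^{3-j})$.
\item $d(L)$ is bounded if and only if $\varphi=0$ and all terminal groups of optimal eliminations have rank three.
\item If $d(L)=0$ for all $L$ of sufficiently large width, then $\varphi=0$ and no optimal elimination is separating. Conversely, these two conditions imply $d(L)\le3$.
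\end{enumerate}
\end{cor}

\begin{proof}
If $\Lambda$ has rank $j$, then $[\Z^3:\Lambda+k\Z^3]$ lies between $k^{3-j}$ and a constant multiple of $k^{3-j}$. If $\Lambda$ has rank three, then $[\Z^3:\Lambda+L]\le[\Z^3:\Lambda]$. All four statements now follow from Theorem \ref{thm:fixed} and the remarks above.
\end{proof}

\subsection{Periodic Laman Theorem on the variable torus}

We say that $G$ is \emph{braced} if every elimination costs at least $3n$, and every elimination of cost $3n$ has exactly one terminal move, with terminal group $\Z^3$. By \eqref{eq:cost}, the first condition says that isolating $i$ vertices in the course of an elimination always requires at least $3i$ edge deletions.

The following is our main result. Its proof rests on Propositions \ref{prop:fibre} and \ref{prop:count} below.

\begin{thm}[Periodic Laman Theorem in three dimensions]\label{thm:laman}
A periodic orbit graph $G$ is rigid on the variable torus for every lattice $L$ of sufficiently large width if and only if $G$ is braced.
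\end{thm}

\begin{proof}
Suppose that $G$ is not braced. There are three possibilities.
\begin{enumerate}
\item $\varphi\ge1$. Then $d(L)\ge N-3>0$ for every wide $L$, by Theorem \ref{thm:fixed}.
\item Some optimal elimination is separating. Then $d(L)\ge3$ for lattices of arbitrarily large width, again by Theorem \ref{thm:fixed}.
\item Some optimal elimination has no terminal move. Then $\dim F_1(G)\ge9$ for every wide $L$, by Proposition \ref{prop:motions}(ii).
\end{enumerate}
In each case, $G$ fails to be rigid on the variable torus for lattices of arbitrarily large width.

Conversely, if $G$ is braced, then Proposition \ref{prop:count} applies with $\varphi=0$. It gives $\dim F_1(G)=6$ whenever $\ell(L)$ is large enough.
\end{proof}

Rigidity of the finite quotient $G_L$ does not by itself prevent the lattice from deforming. For that we need rigidity that is already present in the infinite graph.

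\begin{prop}\label{prop:fibre}
Suppose that every optimal elimination of $G$ has $\Z^3$ as a terminal group. Then $G$ has a vertex whose fibre is pairwise linked in $G_0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:exact} with $L=0$, there is an elimination $\E$ all of whose moves are exact for $0$. We first show that $\E$ is optimal. It suffices to prove that
\[\rho(H)\ge\rho(H')+c\]
for each move $H\to H'$ of $\E$, where $c$ is its cost and the empty graph has $\rho=0$. Note that \eqref{eq:limit} and Corollary \ref{cor:box} hold for every periodic orbit graph, and in particular for $H$ and $H'$.

For (E1) the inequality follows from \eqref{eq:limit}. For (E2), the deleted edge has $b^3-O(b^2)$ copies in $H[b]$, and none of them lies in a circuit. So $r(H[b])=r(H'[b])+b^3-O(b^2)$, and Corollary \ref{cor:box} gives $\rho(H)=\rho(H')+1$.

For (E3), the finite set $P_v$ is pairwise linked in some finite subgraph of $H_0$. This subgraph embeds in $H_L$ once $\ell(L)$ is large, and the move is then exact for $L$. Divide the inequality of Lemma \ref{lem:step} by $N$ and let $\ell(L)\to\infty$. By \eqref{eq:small} and \eqref{eq:limit}, we get $\rho(H)\ge\rho(H')+3$.

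So $\E$ is optimal. By hypothesis, it has a terminal move $H\to H'$ with terminal group $\Z^3$, removing a vertex $v$. All translates of $P_v$ are pairwise linked in $H_0$. By \eqref{eq:overlap} and (F3), so is the whole fibre of $v$.

Finally, a move that is exact for $0$ adds edges only between pairs that are already linked in the derived graph. By induction, every edge of $H_0$ joins a pair that is linked in $G_0$. Hence the fibre of $v$ is pairwise linked in $G_0$.
\end{proof}

\begin{prop}\label{prop:count}
Suppose that every optimal elimination of $G$ has exactly one terminal move, with terminal group $\Z^3$. Then for a generic realization with $\ell(L)$ sufficiently large,
\[\dim F_1(G)=\varphi N+6\qquad\text{and}\qquad d(L)=\varphi N.\]
\end{prop}

\begin{proof}
Let $v$ be the vertex given by Proposition \ref{prop:fibre}, and put $T=\{v\}\times\{0,1\}^3$. Choose a finite subgraph $W$ of $G_0$ in which $T$ is pairwise linked. Let $L$ be wide, with $\ell(L)$ greater than the diameter of $W$. Then a generic $L$-periodic realization is generic on every translate of $W$.

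Let $(u,\eta)\in F_1(G)$. By (F2), $u$ agrees with a trivial motion on each translate of $T$. Translates that differ by a unit coordinate vector share four vertices, so these trivial motions all coincide. After subtracting this common motion, $u$ vanishes on the fibre of $v$. The rule $u(x+l)=u(x)+\eta(l)$ then forces $\eta=0$.

Let $K$ be the space of members of $F_0(G)$ that vanish on the fibre of $v$. We have shown that $F_1(G)$ is the direct sum of $K$ and the trivial motions. Hence $F_0(G)$ is the direct sum of $K$ and the translations. It remains to prove that $\dim K=\varphi N$.

By hypothesis $\sigma(L)=1$, so Theorem \ref{thm:fixed} gives $\dim K=d(L)\ge\varphi N$.

For the reverse inequality, note that $K$ is the kernel of the matrix defining $F_0(G)$, with the columns over $v$ deleted. Its dimension can only grow when we pass to the collapsed realization. There, by Theorem \ref{thm:quotient}, the motions of $G_L$ form a space of dimension $\varphi N+6$. This space contains the six-dimensional space of trivial motions, and no non-zero trivial motion vanishes at the $N\ge3$ generic points over $v$. Therefore $\dim K\le\varphi N$.
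\end{proof}

\begin{ex}\label{ex:cayley}
Let $G$ have one vertex and $k$ loops, so that $G_0$ is a Cayley graph of $\Z^3$ of degree $2k$. An elimination either deletes all the loops, at cost $k$, or deletes $j<k$ of them and ends with a terminal move, at cost $j+3$. So $\rho(G)=\min(k,3)$, and $G$ is braced if and only if $k\ge4$ and the gains generate $\Z^3$.

For instance, the nearest-neighbour graph of the body-centred cubic lattice has $k=4$. It is rigid on the variable torus for all sufficiently large cells. For $L=\Z^3$ it is flexible, because four edge lengths cannot determine the six parameters of the lattice. So the theorem is false without the assumption on the width.

If instead $k=3$, then $\varphi=0$ and $G$ is not braced. On the fixed torus with $L=b\Z^3$, the number of degrees of freedom has order $b^2$, has order $b$, or is bounded, according as the gains span a line, a plane or all of space.
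\end{ex}

\section{Further work and related questions}\label{sec:further}

\subsection{Algorithms}

There are finitely many eliminations, so the conditions in Theorem \ref{thm:laman} and Corollary \ref{cor:fixed} are decidable. The leading coefficient $\varphi$ can be found much faster. With $b=3|E|M+1$, Corollary \ref{cor:box} gives
\[\rho(G)=\big\lceil r(G[b])/b^3\big\rceil.\]
Generic rigidity of finite graphs in $\R^3$ can be tested in deterministic polynomial time \cite{Alg}. Such a test also computes ranks: start from the complete graph, and greedily delete edges outside the given graph while preserving rigidity. Hence $\varphi$ can be computed in deterministic time polynomial in $n$, $|E|$ and $M$. We do not know whether being braced can be tested in polynomial time, or whether $\ell_0$ can be replaced by a polynomial bound.

\subsection{The borderline case on the fixed torus}

Suppose that $\varphi=0$ and that no optimal elimination is separating. If $G$ is braced, then $d(L)=0$ for lattices of large width. If it is not, as for the simple cubic lattice, we have proved only that $d(L)\le3$. The three undecided motions correspond to the rotations of the finite framework on $G_L$. We conjecture that they always disappear when $\pi$ is generic. The two conditions in Corollary \ref{cor:fixed}(iv) would then characterize rigidity on the fixed torus for large cells.

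\subsection{Small cells}

When $L=\Z^3$, two parallel edges from $v$ to $w$ with gains $m$ and $m'$ imply the equation $\pi(m-m')\cdot(u(v)-u(w))=0$. Its coefficients do not depend on the positions of the vertices. Small cells thus bring in linear algebra on the gains themselves, which a large cell removes. The case of frameworks periodic in only one direction seems the natural one to try next.

\subsection{Higher dimensions}

Eliminations can be defined in any dimension, and they always give lower bounds on the number of motions. The converse depends on Theorem \ref{thm:dress}, whose analogue fails in $\R^4$. There $K_{6,6}$ is a circuit, and its closure contains no $K_6$.

\end{document}
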